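\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\title{P\'olya's inequality for Euclidean and hyperbolic\\ Aharonov--Bohm domains of revolution,\\ and a uniform boundary term for shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove P\'olya's Dirichlet inequality, at every Aharonov--Bohm flux, for bounded domains lying between a tube about an axis of codimension two and an arbitrary radial graph. The ambient space may be Euclidean or hyperbolic, of any dimension. In particular, the inequality holds for all convex bodies of revolution in hyperbolic space. For Euclidean spherical shells and magnetic annuli we subtract an explicit term of the order of the second Weyl term, with a constant independent of the radius ratio. This answers a question of Y.~Li. The main tool is a semiclassical Lieb--Thirring inequality of order one half for monotone operator-valued potentials. It carries a shift that exactly compensates for the discreteness of angular momentum. The conjecture for general domains is not settled here.
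\end{abstract}

\section{Introduction and main results}

For a bounded open subset $\Omega$ of $\R^d$, or of hyperbolic space $\HH^d$ of curvature $-1$, let $N_D(\Omega,\Lambda)$ be the number of Dirichlet eigenvalues not exceeding $\Lambda$. Let $\omega_d$ be the volume of the Euclidean unit ball, and put
\[
L_{0,d}=\frac{\omega_d}{(2\pi)^d},\qquad c_d=\omega_dL_{0,d}=\frac1{2^d\Gamma(d/2+1)^2}.
\]
P\'olya \cite{Polya54} conjectured for Euclidean domains that
\begin{equation}\label{eq:polya}
N_D(\Omega,\Lambda)\le L_{0,d}|\Omega|\Lambda^{d/2}\qquad(\Lambda>0).
\end{equation}

The inequality holds for tiling domains \cite{Polya61} and for many products \cite{Laptev}. Filonov, Levitin, Polterovich and Sher proved it for balls \cite{FLPSballs}, for annuli \cite{FLPSannuli}, and for the disk with a central Aharonov--Bohm flux \cite{FLPSmagnetic}. Li \cite{Li} treated spherical shells and magnetic annuli, and Dai and Zhao \cite{DZ} treated hyperbolic balls. These round domains admit a complete separation of variables. Tang and Wang \cite{TW} proved \eqref{eq:polya} for all simply connected planar domains, by a method specific to dimension two.

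Our first theorem requires only one angle to separate. Let $X$ be $\R^d$ or $\HH^d$, $d\ge2$. Let $F\subset X$ be a totally geodesic subspace of dimension $n=d-2$, called the \emph{axis}. In cylindrical coordinates $(r,\varphi,x)$ about $F$ the metric is
\[
dr^2+\rho(r)^2d\varphi^2+h(r)^2g_F,\qquad
(\rho,h)=(r,1)\quad\text{or}\quad(\sinh r,\cosh r).
\]
We consider nonempty bounded open sets
\begin{equation}\label{eq:domain}
\Omega=\{(r,\varphi,x):r_0<r<g(x)\},\qquad r_0\ge0.
\end{equation}
No regularity of $g$ is assumed beyond the openness of $\Omega$. For $\alpha\in\R$, let $N_\alpha(\Omega,\Lambda)$ be the inclusive counting function of the operator defined by closing the form
\[
\int_\Omega|df-i\alpha f\,d\varphi|^2,\qquad f\in C_c^\infty(\Omega).
\]
Put $R=\sup g$. If $r_0>0$, let $r_\Lambda$ be the largest $r\le R$ for which
\[
\int_{r_0}^{r}\frac{ds}{\rho(s)}\le\frac1{\rho(R)\sqrt\Lambda}.
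\]
If $r_0=0$, put $r_\Lambda=0$.

\begin{theorem}[Domains of revolution]\label{thm:rev}
Let $\Omega\subset X$ be of the form \eqref{eq:domain}. For all $\alpha\in\R$ and $\Lambda>0$,
\[
N_\alpha(\Omega,\Lambda)\le L_{0,d}\,\bigl|\Omega\cap\{r>r_\Lambda\}\bigr|\,\Lambda^{d/2}.
\]
In particular P\'olya's inequality holds at every flux, and it is strict when $r_0>0$.
\end{theorem}

A bounded convex domain invariant under the rotations about $F$ has the form \eqref{eq:domain} once the axis is deleted. The axis has zero capacity, so \eqref{eq:polya} holds for all such domains in $\HH^d$. This extends the hyperbolic ball theorem of \cite{DZ}. The case $X=\R^2$ is the magnetic annulus theorem of \cite{Li}, with a remainder and a new proof.

Our second theorem concerns the Euclidean shells $A^d_{r,R}=\{r<|x|<R\}$. Li showed that each fixed shell satisfies \eqref{eq:polya} with a negative term of order $\Lambda^{(d-1)/2}$, but with an ineffective constant. He asked for an explicit constant and for its behaviour in the thin-shell and small-hole limits \cite[\S7.4]{Li}.

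\begin{theorem}[Uniform boundary term]\label{thm:shell}
Let $\gamma_2=1/25$, $\gamma_3=2/5$, and $\gamma_d=(d-1)/4$ for $d\ge4$. For all $0<r<R$ and $\Lambda>0$,
\[
N_D(A^d_{r,R},\Lambda)\le
c_d\Bigl((R^d-r^d)\Lambda^{d/2}-\gamma_dR^{d-1}\Lambda^{(d-1)/2}\Bigr)_+ .
\]
For $d=2$ the same bound holds for $N_\alpha$, for every $\alpha\in\R$.
\end{theorem}

The area of $\partial A^d_{r,R}$ is comparable to $R^{d-1}$. By the two-term Weyl law for shells \cite{GJWY}, the correction is therefore optimal up to a factor depending only on $d$.

These results fall short of the conjecture itself. They do not cover general multiply connected planar domains, or convex bodies without rotational symmetry.

\subsection{The trace estimate}

In the variable $t=\int dr/\rho$, the square of the angular momentum becomes the spectral parameter of a one-dimensional Schr\"odinger operator with an operator-valued potential $V(t)$. Write $-\nu_j^2$ for its eigenvalues. The $j$th of them accounts for at most $2\nu_j+1$ angular modes, whatever the flux. The Weyl term is $\frac12\int\Tr V\,dt$, so we need
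\begin{equation}\label{eq:idea}
\sum_j\Bigl(\nu_j+\frac12\Bigr)\le\frac14\int\Tr V\,dt .
\end{equation}
For general potentials \eqref{eq:idea} is false even without the shift, the sharp constant being $1/2$ \cite{HLT}. We prove it when $e^{-2t}V$ increases and the transverse sections shrink. Under these assumptions the numbers $\nu_j+\frac12$ are zeros of the determinant of a matrix function that is contractive in the right half-plane. Comparison with a Blaschke product at infinity then gives \eqref{eq:idea}.

\subsection{Related results and organisation}

Reading angular momentum as a spectral parameter is an idea of Glaser, Grosse and Martin \cite{GGM}. The use of operator-valued potentials follows Laptev and Weidl \cite{LW}, and the transverse trace bound is Berezin's \cite{Berezin}. The scalar prototype of our determinant argument is the first trace formula for the focusing Zakharov--Shabat system \cite{ZS}. Taimanov \cite{Taimanov} used that formula to bound the kernel of Dirac operators on spheres of revolution. Monotonicity hypotheses in eigenvalue bounds go back to Calogero \cite{Calogero}; see \cite{LRS} for operator-valued versions. Explicit two-term inequalities for the disk and for balls are given in \cite{FLPSannuli,GMWZ}.

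Section~\ref{sec:2} states the one-dimensional estimates and carries out the spectral reduction. Section~\ref{sec:3} deduces the main theorems from them. The tail estimate of \cite{Li} is used only for Theorem~\ref{thm:shell} with $d=3$. Sections~\ref{sec:4} and~\ref{sec:5} prove the one-dimensional estimates, and Section~\ref{sec:6} collects consequences.

\section{The shifted trace estimate and spectral reduction}\label{sec:2}

\subsection{The one-dimensional estimates}

Fix $a<b$, $\sigma\ge0$ and a Hilbert space $\mathcal H$. For $t\in[a,b]$, let $E(t)\subset\mathcal H$ be closed subspaces, nonincreasing in $t$, with orthogonal projections $P(t)$. Let $W(t)\ge0$ be bounded operators, nondecreasing in $t$. Let $\mathcal D$ be the space of $C^1$ functions $u:[a,b]\to\mathcal H$ with $u(t)\in E(t)$ and $u(b)=0$. For $\nu\ge0$ put
\begin{equation}\label{eq:form}
\begin{aligned}
q_\nu[u]&=\int_a^b\bigl(\|u'-\nu u\|^2-e^{2\sigma t}\langle u,Wu\rangle\bigr)\,dt\\
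&=\nu\|u(a)\|^2+\int_a^b\bigl(\|u'\|^2+\nu^2\|u\|^2-e^{2\sigma t}\langle u,Wu\rangle\bigr)\,dt .
\end{aligned}
\end{equation}
A list $\nu_1,\dots,\nu_J\ge0$ is \emph{admissible} if each $q_{\nu_j}$ is negative definite on some $j$-dimensional subspace of $\mathcal D$.

\begin{theorem}[Shifted trace estimate]\label{thm:trace}
Suppose that $\Tr P(s)W(t)P(s)\le p(s)v(t)$ for all $s,t\in[a,b]$, where $p\ge0$ is nonincreasing, $v\ge0$ is nondecreasing, and both are finite. Then every admissible list satisfies
\[
\sum_{j=1}^J\Bigl(\nu_j+\frac\sigma2\Bigr)\le\frac14\int_a^be^{2\sigma t}p(t)v(t)\,dt .
\]
\end{theorem}

For round domains we need two refinements.

\begin{proposition}[Scalar estimates]\label{prop:scalar}
Let $E(t)=\mathcal H=\mathbb C$, $\sigma=1$ and $W=\Lambda>0$. Put $\mu=\sqrt\Lambda e^a$ and $K=\sqrt\Lambda e^b$. Every admissible list satisfies $\nu_j+1<K$ and
\begin{align}
\sum_j(2\nu_j+1)&\le\frac{K^2-\mu^2}4-\frac1{8\pi K}\Bigl(\frac45(K-\mu)-\frac12\Bigr)_+^2,\label{eq:first}\\
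\sum_j(\nu_j+1)^k&\le\frac{k!}2\,c_{k+1}\bigl(K^{k+1}-\mu^{k+1}\bigr)\qquad(k=3,4,\dots).\label{eq:higher}
\end{align}
\end{proposition}

\subsection{Spectral reduction}

The form \eqref{eq:form} leaves $u(a)$ free. Trading a Dirichlet condition for this weaker one allows us to discard a layer.

\begin{lemma}[Inner layer]\label{lem:layer}
Let $K>0$ and $0\le\nu\le K$. If $u\in C^1([0,1/K];\mathcal H)$ and $u(0)=0$, then
\[
\int_0^{1/K}\bigl(\|u'\|^2+(\nu^2-K^2)\|u\|^2\bigr)\,dt\ge\nu\|u(1/K)\|^2 .
\]
\end{lemma}

\begin{proof}
Put $s=(1-\nu^2/K^2)^{1/2}$ and $\phi(t)=Ks\cot(Kst)$, with $\phi=1/t$ if $s=0$. Then $\phi'+\phi^2=\nu^2-K^2$. Expanding $\int\|u'-\phi u\|^2\ge0$ bounds the left side below by $\phi(1/K)\|u(1/K)\|^2$. Finally,
\[
s^2\cot^2s=\frac{s^2}{\sin^2s}-s^2\ge1-s^2,
\]
so $\phi(1/K)\ge\nu$.
\end{proof}

Let $\Delta_F$ be the Laplacian on the whole axis. When $n=0$, we take $L^2(F)=\mathbb C$ and $\Delta_F=0$.

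\begin{lemma}[Transverse trace]\label{lem:transverse}
For $\omega\subset F$ of finite measure and $h>0$,
\[
\Tr\mathbf 1_\omega(\Lambda+h^{-2}\Delta_F)_+\mathbf 1_\omega\le4\pi L_{0,d}\,h^n\Lambda^{d/2}|\omega| .
\]
\end{lemma}

\begin{proof}
Let $e(\lambda)$ be the constant diagonal value of the kernel of $\mathbf 1_{[0,\lambda]}(-\Delta_F)$. If $F$ is flat, then $e(\lambda)=L_{0,n}\lambda^{n/2}$. If $F=\HH^n$ with $n\ge2$, put $\varrho=(n-1)/2$. The Plancherel formula \cite{CH} gives
\[
e(\lambda)=nL_{0,n}\int_0^{\sqrt{(\lambda-\varrho^2)_+}}\frac{|\Gamma(\varrho+is)|^2}{|\Gamma(is)|^2}\,ds .
\]
For odd and even $n$ respectively, the integrand equals
\[
\prod_{j=0}^{\varrho-1}(s^2+j^2)\qquad\text{and}\qquad
s\tanh(\pi s)\prod_{j=1}^{\varrho-1/2}\bigl(s^2+(j-\tfrac12)^2\bigr).
\]
Both are at most $s(s^2+\varrho^2)^{(n-2)/2}$, so $e(\lambda)\le L_{0,n}\lambda^{n/2}$ in every case. The trace equals $|\omega|\int_0^\Lambda e(h^2\lambda)\,d\lambda$, and $L_{0,n}/(1+n/2)=4\pi L_{0,n+2}$.
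\end{proof}

Write $N^<$ for the number of eigenvalues strictly below $\Lambda$. Let $t=t(r)$ be a primitive of $1/\rho$, with $t=\log r$ in the Euclidean case, and put $\Omega_r=\{x\in F:g(x)>r\}$. We use the data
\begin{equation}\label{eq:data}
\begin{gathered}
\sigma=1,\qquad a=t(r_\Lambda),\qquad b=t(R),\qquad\mathcal H=L^2(F),\\
E(t)=L^2(\Omega_{r(t)}),\qquad W(t)=e^{-2t}\rho^2(\Lambda+h^{-2}\Delta_F)_+ .
\end{gathered}
\end{equation}
We have $d(\log\rho)/dt=\rho'(r)\ge1$, and $h$ is nondecreasing. Hence $W$ is nondecreasing.

\begin{proposition}[Spectral reduction]\label{prop:red}
Suppose $r_0>0$ and $N^<_\alpha(\Omega,\Lambda)\ge1$. Then $r_\Lambda<R$, and there is an admissible list for \eqref{eq:data} with
\[
N^<_\alpha(\Omega,\Lambda)\le\sum_j(2\nu_j+1).
\]
\end{proposition}

\begin{proof}
The form $Q[f]=\int_\Omega(|df-i\alpha f\,d\varphi|^2-\Lambda|f|^2)$ is negative definite on a subspace of $C_c^\infty(\Omega)$ of dimension $N_\alpha^<$. By truncating Fourier series in $\varphi$, we may assume that only finitely many modes occur. Distinct modes are $Q$-orthogonal. We thus obtain finite-dimensional spaces $\mathcal M_m$, $m\in\mathbb Z$, of functions
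\[
f=e^{im\varphi}h^{-n/2}u(r,x),
\]
such that $Q$ is negative definite on each and $\sum_m\dim\mathcal M_m\ge N^<_\alpha$.

Put $\psi=h^{n/2}$. Integration by parts gives
\[
\int\psi^2|\partial_r(u/\psi)|^2\rho\,dr
=\int\Bigl(\rho|\partial_ru|^2+\frac{(\rho\psi')'}{\psi}|u|^2\Bigr)\,dr ,
\]
and $(\rho\psi')'\ge0$ in both geometries. Hence, with $\nu=|m-\alpha|$ and $t_0=t(r_0)$,
\begin{equation}\label{eq:lower}
\frac{Q[f]}{2\pi}\ge\int_{t_0}^b\bigl(\|\partial_tu\|^2+\nu^2\|u\|^2-e^{2t}\langle u,W(t)u\rangle\bigr)\,dt .
\end{equation}

Let $K=\rho(R)\sqrt\Lambda$. Since $e^{2t}W(t)\le K^2$, the space $\mathcal M_m$ is zero unless $\nu<K$. Extend $u$ by zero and apply Lemma~\ref{lem:layer} on $[t_0,t_0+1/K]$. If $t_0+1/K\ge b$, this gives $Q[f]\ge0$ for all modes, contrary to $N^<_\alpha\ge1$. Therefore $a=t_0+1/K<b$, and
\[
q_\nu[u|_{[a,b]}]\le Q[f]/(2\pi)<0\qquad(0\ne f\in\mathcal M_m).
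\]
In particular, restriction to $[a,b]$ is injective on $\mathcal M_m$.

The numbers $\nu_j=\max\{|m-\alpha|:\dim\mathcal M_m\ge j\}$ therefore form an admissible list. At most $2\nu_j+1$ integers satisfy $|m-\alpha|\le\nu_j$, so
\[
\sum_m\dim\mathcal M_m=\sum_j\#\{m:\dim\mathcal M_m\ge j\}\le\sum_j(2\nu_j+1).\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:3}

All the asserted bounds are continuous in $\Lambda$. It is therefore enough to prove them for the strict count $N^<$, and we may assume $N^<\ge1$.

\subsection{Domains of revolution}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Suppose first that $r_0>0$. By Lemma~\ref{lem:transverse}, Theorem~\ref{thm:trace} applies to \eqref{eq:data} with
\[
p(t)=|\Omega_{r(t)}|,\qquad v(t)=4\pi L_{0,d}\Lambda^{d/2}e^{-2t}\rho^2h^n .
\]
Together with Proposition~\ref{prop:red} and $dt=dr/\rho$, it gives
\[
N^<_\alpha\le L_{0,d}\Lambda^{d/2}\cdot2\pi\int_{r_\Lambda}^R\rho h^n|\Omega_r|\,dr
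=L_{0,d}\Lambda^{d/2}\bigl|\Omega\cap\{r>r_\Lambda\}\bigr|.
\]
The omitted layer has positive volume, which gives strictness.

If $r_0=0$, any finite-dimensional space of test functions is supported in $\{r>r_0'\}$ for some $r_0'>0$. Apply the first case to $\Omega\cap\{r>r_0'\}$.
\end{proof}

\subsection{Magnetic annuli}

In the remainder of this section put
\[
K=R\sqrt\Lambda,\qquad\mu_0=r\sqrt\Lambda,\qquad\mu=\mu_0e^{1/K}.
\]
We must show that $N^<\le c_d(K^d-\mu_0^d-\gamma_dK^{d-1})$.

\begin{proof}[Proof of Theorem~\ref{thm:shell} for $d=2$]
The data \eqref{eq:data} are those of Proposition~\ref{prop:scalar}. Proposition~\ref{prop:red} and \eqref{eq:first} first give $1\le K^2/4$, so $K\ge2$. Using $1-e^{-y}\ge y/(1+y)$, we get
\[
\frac{\mu^2-\mu_0^2}4\ge\frac{\mu^2}{2(K+2)}\ge\frac{\mu^2}{4K}.
\]
With $s=\mu/K$, the same two results now yield
\[
\frac{K^2-\mu_0^2}4-N_\alpha^<\ge K\Bigl[\frac{s^2}4+\frac1{8\pi}\Bigl(\frac{11}{20}-\frac45s\Bigr)_+^2\Bigr].
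\]
By Cauchy--Schwarz, the bracket is at least
\[
\frac{(11/20)^2}{64/25+8\pi}>\frac1{100}=c_2\gamma_2 .\qedhere
\]
\end{proof}

\subsection{Spherical shells}

Let $d\ge3$. Let $n_\ell$ be the number of radial eigenvalues below $\Lambda$ that belong to spherical harmonics of degree $\ell$. With $\nu=\ell+(d-2)/2$, it is the negative index of
\[
\int_{\log r}^{\log R}\bigl(|u'|^2+(\nu^2-\Lambda e^{2t})|u|^2\bigr)\,dt,\qquad u\in C_c^\infty(\log r,\log R).
\]
In particular $n_\ell$ is nonincreasing in $\ell$. For $1\le j\le n_0$ put
\[
\ell_j=\max\{\ell:n_\ell\ge j\},\qquad\nu_j=\ell_j+\frac{d-2}2 .
\]
Lemma~\ref{lem:layer}, applied as in Proposition~\ref{prop:red}, shows that $\mu<K$ and that this list is admissible for Proposition~\ref{prop:scalar}. Summing the dimensions of the spaces of spherical harmonics, and using the arithmetic--geometric mean inequality, we have
\begin{equation}\label{eq:mult}
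N^<=\sum_j\frac{2\ell_j+d-1}{(d-1)!}\prod_{i=1}^{d-2}(\ell_j+i)
\le\frac2{(d-1)!}\sum_j\Bigl(\nu_j+\frac12\Bigr)^{d-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shell} for $d\ge4$]
Since $\nu_j+1<K$, we have $K>d/2$ and
\[
\nu_j+\frac12\le\Bigl(1-\frac1{2K}\Bigr)(\nu_j+1).
\]
Put $y=(1-1/(2K))^{d-1}$. By \eqref{eq:mult} and \eqref{eq:higher} with $k=d-1$, we get $N^<\le c_d\,y\,(K^d-\mu^d)$. Hence
\[
K^d-\mu_0^d-\frac{N^<}{c_d}\ge(1-y)(K^d-\mu_0^d)+y\,\frac dK\,\mu_0^d .
\]
Because $(d-1)/(2K)<1$, we have $1-y\ge(d-1)/(4K)$. Also $y\ge(1-1/d)^{d-1}>1/e$, so $yd/K\ge(d-1)/(4K)$. The right side is thus at least $(d-1)K^{d-1}/4$.
\end{proof}

For $d=3$ we use the following consequence of \cite[Theorem~2.1 and Proposition~2.3]{Li}. Define
\[
\mathcal A(z)=\frac1\pi\int_{\mu_0}^K\Bigl(1-\frac{z^2}{s^2}\Bigr)_+^{1/2}ds,\qquad\Psi(z)=\int_z^\infty\mathcal A .
\]
If $K-\mu_0>\pi$, then for every integer $\ell\ge0$,
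\begin{equation}\label{eq:tail}
\mathcal T_\ell:=n_\ell+2\sum_{i\ge1}n_{\ell+i}\le2\Psi(\ell+\tfrac12).
\end{equation}
Direct integration gives
\[
2\int_0^\infty z\mathcal A\,dz=c_3(K^3-\mu_0^3),\qquad\int_0^\infty z^2\mathcal A\,dz=\frac{K^4-\mu_0^4}{64}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:shell} for $d=3$]
The lowest eigenvalue is $\pi^2/(R-r)^2$, so $N^<\ge1$ implies $K-\mu_0>\pi$. We have $N^<=\sum_\ell\mathcal T_\ell$, and $\mathcal T_\ell=0$ for $\ell+\frac12\ge K$. Split the sum as
\[
N^<=\sum_\ell\Bigl(1-\frac{\ell+1/2}K\Bigr)_+\mathcal T_\ell+\frac1K\sum_\ell(\ell+\tfrac12)\mathcal T_\ell=:S_1+\frac{S_2}K .
\]
The function $(1-z/K)_+\Psi(z)$ is convex, being a product of nonnegative, nonincreasing convex functions. By \eqref{eq:tail} and the midpoint inequality,
\[
S_1\le2\int_0^K\Bigl(1-\frac zK\Bigr)\Psi(z)\,dz=c_3(K^3-\mu_0^3)-\frac{K^4-\mu_0^4}{64K}.
\]

Put $x_j=\ell_j+1$, so that $N^<=\sum_jx_j^2$ and $x_j+\frac12=\nu_j+1$. Since $\mathcal T_\ell=\sum_{j:\ell_j\ge\ell}(2(\ell_j-\ell)+1)$, estimate \eqref{eq:higher} with $k=3$ gives
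\[
S_2=\sum_j\Bigl(\frac{x_j^3}3+\frac{x_j}6\Bigr)
\le\sum_j\Bigl(\frac{(\nu_j+1)^3}3-\frac{x_j^2}2\Bigr)
\le\frac{K^4-\mu^4}{64}-\frac{N^<}2 .
\]
Using $\mu^4-\mu_0^4\ge4\mu_0^4/K$, we conclude that
\[
\Bigl(1+\frac1{2K}\Bigr)N^<\le c_3(K^3-\mu_0^3)-\frac{\mu_0^4}{16K^2}.
\]

Now $1/(16c_3)=9\pi/32>7/8$. With $s=\mu_0/K$, it follows that
\[
K^3-\mu_0^3-\frac{N^<}{c_3}\ge K^2\,\frac{2K}{2K+1}\Bigl(\frac{1-s^3}2+\frac78s^4\Bigr).
\]
The last factor is smallest at $s=3/7$, where it exceeds $0.49$. As $K>3$, the right side exceeds $\frac67\cdot0.49\,K^2>\frac25K^2$.
\end{proof}

\section{Proof of the trace estimate}\label{sec:4}

\subsection{A contractive transfer matrix}

We begin with finite step data. Let $a=t_0<\dots<t_M=b$ and $I_i=[t_{i-1},t_i]$. Let
\[
E_1\supset\dots\supset E_M\supset E_{M+1}=\{0\}
\]
be finite-dimensional Hilbert spaces, with orthogonal projections $\Pi_i$. Let $W_i$ be positive definite operators on $E_i$ such that
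\begin{equation}\label{eq:mono}
\langle\eta,W_i\eta\rangle\le\langle\eta,W_{i+1}\eta\rangle\qquad(\eta\in E_{i+1}).
\end{equation}
Define $q_\nu$ by \eqref{eq:form}, with $W=W_i$ on $I_i$, on the space
\[
\mathcal K=\{u\in H^1(a,b;E_1):u(I_i)\subset E_i\text{ for all }i,\ u(b)=0\}.
\]
In this subsection admissibility refers to subspaces of $\mathcal K$.

For $\kappa\in\mathbb C$ and $\xi\in E_1$, start from $(U,G)(a)=(\xi,0)$ and solve on $I_i$ the system
\begin{equation}\label{eq:system}
U'=e^{\sigma t}G,\qquad G'=-2\kappa G-e^{\sigma t}W_iU .
\end{equation}
At $t_i$, record the vector
\[
y_i=(1-\Pi_{i+1})U(t_i-)\in E_i\ominus E_{i+1},
\]
and continue with the data $(\Pi_{i+1}U(t_i-),\Pi_{i+1}G(t_i-))$. Put $T(\kappa)\xi=\sum_iy_i$. This defines an entire function $T$ whose values are operators on $E_1$.

\begin{proposition}\label{prop:step}
Put $S=\sum_i\Tr W_i\int_{I_i}e^{2\sigma t}dt$. Then $\|T(\kappa)\|\le1$ for $\operatorname{Re}\kappa\ge0$, and every admissible list satisfies
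\begin{equation}\label{eq:step}
\sum_j(2\nu_j+\sigma)\le\frac S2+\frac1\pi\int_\R\log|\det T(i\tau)|\,d\tau\le\frac S2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Contractivity.} On $I_i$, the energy $\mathcal E=\|U\|^2+\langle G,W_i^{-1}G\rangle$ satisfies
\[
\mathcal E'=-4(\operatorname{Re}\kappa)\langle G,W_i^{-1}G\rangle\le0 .
\]
We have
\[
\langle G,W_i^{-1}G\rangle=\sup_{\eta\in E_i}\bigl(2\operatorname{Re}\langle\eta,G\rangle-\langle\eta,W_i\eta\rangle\bigr).
\]
By \eqref{eq:mono}, this quantity does not increase at $t_i$. Hence $\mathcal E(t_i+)+\|y_i\|^2\le\mathcal E(t_i-)$. The $y_i$ are mutually orthogonal, so $\|T(\kappa)\xi\|\le\|\xi\|$.

\emph{Behaviour at infinity.} Let $\kappa\to+\infty$ through real values. Since $\|U\|\le\|\xi\|$, the second equation in \eqref{eq:system} gives $G=O(1/\kappa)$ uniformly. The first then gives $U=\Pi_i\xi+O(1/\kappa)$ on $I_i$. Consequently $2\kappa G(t)\to-e^{\sigma t}W_i\Pi_i\xi$, boundedly, in the interior of $I_i$. Telescoping gives $T(\kappa)\xi=\xi+\int_a^be^{\sigma t}G\,dt$, and therefore
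\begin{equation}\label{eq:asymp}
\det T(\kappa)=1-\frac S{2\kappa}+o(1/\kappa).
\end{equation}

\emph{Zeros.} Let $\theta_j(\nu)$ be the min--max values of $q_\nu$ on $\mathcal K$, relative to the $L^2$ norm. They are eigenvalues, they depend continuously on $\nu\ge0$, and they tend to $+\infty$ with $\nu$. Since $\theta_j(\nu_j)<0$, there is $\tilde\nu_j>\nu_j$ with $\theta_j(\tilde\nu_j)=0$. If a value $\nu$ occurs $k$ times among the $\tilde\nu_j$, the kernel of $q_\nu$ has dimension at least $k$.

Let $u$ lie in this kernel and put $z=u'-\nu u$. The Euler--Lagrange conditions are
\[
z'=-\nu z-e^{2\sigma t}W_iu\ \text{ on }I_i,\qquad z(a)=0,\qquad z(t_i+)=\Pi_{i+1}z(t_i-).
\]
Hence
\[
U=e^{-\nu(t-a)}u,\qquad G=e^{-\sigma t-\nu(t-a)}z
\]
solve \eqref{eq:system} with $\kappa=\nu+\sigma/2$. All the $y_i$ vanish, because $u(t_i)\in E_{i+1}$. By uniqueness for the initial value problem, $u\mapsto u(a)$ maps the kernel injectively into $\ker T(\kappa)$. Thus the positive numbers $\kappa_j=\tilde\nu_j+\sigma/2$ are zeros of $\det T$, with at least the multiplicity with which they are listed.

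\emph{Conclusion.} Divide $\det T$ by $\prod_j(\kappa-\kappa_j)/(\kappa+\kappa_j)$. The quotient is bounded and holomorphic in the right half-plane, and has modulus $|\det T|$ on the imaginary axis. The Poisson inequality gives, for real $s>\max_j\kappa_j$,
\[
\log|\det T(s)|\le\sum_j\log\frac{s-\kappa_j}{s+\kappa_j}
+\frac1\pi\int_\R\frac{s\,\log|\det T(i\tau)|}{s^2+\tau^2}\,d\tau .
\]
Multiply by $s$ and let $s\to\infty$. By \eqref{eq:asymp} and monotone convergence we obtain \eqref{eq:step}.
\end{proof}

\subsection{Passage to general data}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $\mathcal L\subset\mathcal D$ be the finite-dimensional span of subspaces witnessing admissibility. Take a uniform partition of $[a,b]$, and replace each $u\in\mathcal L$ by its piecewise linear interpolant. The interpolants converge in $H^1$, uniformly on the unit sphere of $\mathcal L$. For all sufficiently fine partitions, $q_{\nu_j}$ is therefore negative definite on a $j$-dimensional space of interpolants.

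Put
\[
E_i=\operatorname{span}\{u(t_l):u\in\mathcal L,\ l\ge i-1\}\subset E(t_{i-1}),\qquad
W_i=\Pi_iW(t_i)|_{E_i}+\varepsilon,
\]
where $\varepsilon>0$. The interpolants lie in $\mathcal K$, and \eqref{eq:mono} holds. Replacing $W$ by $W_i$ on $I_i$ can only lower the form. Moreover,
\[
\Tr W_i\le p(t_{i-1})v(t_i)+\varepsilon\dim E_1 .
\]
Proposition~\ref{prop:step}, followed by $\varepsilon\downarrow0$, gives
\[
\sum_j(2\nu_j+\sigma)\le\frac12\sum_ip(t_{i-1})v(t_i)\int_{I_i}e^{2\sigma t}dt .
\]
As $p$ and $v$ are bounded and monotone, the sum converges to $\int_a^be^{2\sigma t}pv\,dt$ when the mesh tends to zero.
\end{proof}

\section{Proof of the scalar estimates}\label{sec:5}

Throughout this section $w(t)=\sqrt\Lambda e^t$. It increases from $\mu$ to $K$ on $[a,b]$ and satisfies $w'=w$.

\subsection{Reflection at the outer wall}

\begin{proof}[Proof of \eqref{eq:first}]
Apply Proposition~\ref{prop:step} with $M=1$ and $W_1=\Lambda$. Then $S=(K^2-\mu^2)/2$, and $|T(i\tau)|$ is even in $\tau$. It remains to bound $|T(i\tau)|$ away from $1$.

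Fix $\tau\ge2K$ and take $\xi=1$. Put $Z=G/\sqrt\Lambda$, so that $|U|^2+|Z|^2=1$. The unit vector
\[
\mathbf n=\bigl(2\operatorname{Re}\bar UZ,\ 2\operatorname{Im}\bar UZ,\ |U|^2-|Z|^2\bigr)
\]
starts at $\mathbf e_3=(0,0,1)$ and satisfies
\[
\mathbf n'=2\,\mathbf n\times\mathbf b,\qquad\mathbf b=(0,w,\tau).
\]
If $\Theta$ is the angle between $\mathbf n(b)$ and $\mathbf e_3$, then
\[
|T(i\tau)|^2=\cos^2(\Theta/2)\le e^{-\Theta^2/4}.
\]

We bound $\Theta$ below by the usual adiabatic approximation. Write $\mathbf b/|\mathbf b|=(0,\sin\beta,\cos\beta)$, and define
\[
\tan\chi=\frac{\beta'}{2|\mathbf b|}=\frac{\tau w}{2(\tau^2+w^2)^{3/2}},\qquad
\mathbf v=(-\sin\chi,\ \cos\chi\sin\beta,\ \cos\chi\cos\beta),
\]
with $0<\chi<\pi/2$. Differentiation gives $|\mathbf v'-2\mathbf v\times\mathbf b|=|\chi'|$. Since $w\le\tau/2$, the function $\chi$ is increasing. Hence the angle between $\mathbf n$ and $\mathbf v$ changes by at most $\chi(b)-\chi(a)$ on $[a,b]$.

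Initially this angle is at most $\beta(a)+\chi(a)$. At $t=b$, the vector $\mathbf v$ makes an angle at least $\beta(b)-\chi(b)$ with $\mathbf e_3$. Therefore
\[
\Theta\ge\beta(b)-\beta(a)-2\chi(b)
\ge\int_\mu^K\frac{\tau\,dw}{\tau^2+w^2}-\frac K{\tau^2}
\ge\frac B\tau,\qquad B=\frac45(K-\mu)-\frac12 .
\]
It follows that
\[
\frac1\pi\int_\R\log|T(i\tau)|\,d\tau\le-\frac1\pi\int_{2K}^\infty\frac{B_+^2}{4\tau^2}\,d\tau=-\frac{B_+^2}{8\pi K}.
\]
Inserting this into \eqref{eq:step} proves \eqref{eq:first}.
\end{proof}

\subsection{Higher moments}

\begin{proof}[Proof of \eqref{eq:higher} and of $\nu_j+1<K$]
For $\lambda>0$, let $C_\lambda\phi(t)=\int_t^\infty e^{\lambda(t-s)}\phi(s)\,ds$ on $L^2(\R)$. Then $C_\lambda^*C_\lambda=(-\partial_t^2+\lambda^2)^{-1}$. For $u\in\mathcal D$ put $z=u'-\nu u$, and extend $z$ and $w$ by zero. Since $u(b)=0$,
\[
wu=-C_{\nu+1}(wz)\qquad\text{on }(a,b).
\]
Thus $q_\nu[u]<0$ implies
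\[
\|z\|^2<\bigl\langle z,\ w\bigl(-\partial_t^2+(\nu+1)^2\bigr)^{-1}w\,z\bigr\rangle .
\]
The map $u\mapsto z$ is injective. By the Birman--Schwinger principle, the $j$th eigenvalue of $-\partial_t^2-w^2$ on $\R$ lies below $-(\nu_j+1)^2$. In particular $\nu_j+1<K$.

For $k\ge3$, the sharp Lieb--Thirring inequality \cite{LT,AL} states that the negative eigenvalues $-\lambda_j^2$ of this operator satisfy
\[
\sum_j\lambda_j^k\le\frac{\Gamma(k/2+1)}{2\sqrt\pi\,\Gamma((k+3)/2)}\int_\R w^{k+1}dt .
\]
The integral equals $(K^{k+1}-\mu^{k+1})/(k+1)$, and the duplication formula gives \eqref{eq:higher}.
\end{proof}

\section{Consequences and discussion}\label{sec:6}

\subsection{Monotone potentials and graph domains}

With $\sigma=0$, Theorem~\ref{thm:trace} gives two inequalities with the semiclassical constant at the exponent one half.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item[(i)] Let $V\ge0$ be nonincreasing and integrable on $(0,\infty)$. The negative eigenvalues $E_j$ of $-d^2/dy^2-V$, with a Dirichlet condition at $0$, satisfy
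\[
\sum_j|E_j|^{1/2}\le\frac14\int_0^\infty V\,dy .
\]
\item[(ii)] If $\Omega=\{(x,y):0<y<g(x)\}\subset\R^d$ is bounded and open, its Dirichlet eigenvalues satisfy
\[
\sum_j(\Lambda-\lambda_j)_+^{1/2}\le\pi L_{0,d+1}|\Omega|\Lambda^{(d+1)/2}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $t=-y$ and $W=V$. Any finite list with $0\le\nu_j<|E_j|^{1/2}$ is admissible on a sufficiently large compact interval. For (ii), take $t=y$, $E(t)=L^2(\{g>t\})$ and $W=(\Lambda+\Delta_x)_+$. Any list with $0\le\nu_j<(\Lambda-\lambda_j)^{1/2}$ is admissible, and Lemma~\ref{lem:transverse} applies with $n=d-1$.
\end{proof}

\subsection{Other metrics}

Apart from Lemma~\ref{lem:transverse}, the proof of Theorem~\ref{thm:rev} used only
\[
\rho'\ge1,\qquad h'\ge0,\qquad\bigl(\rho\,(h^{n/2})'\bigr)'\ge0 .
\]
The theorem therefore holds for every metric of the same form that satisfies these conditions, with $F=\R^n$ or $\HH^n$. In particular it applies, at every flux, to the disks and annuli centred at the pole of any rotationally symmetric Cartan--Hadamard surface.

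\subsection{Cubical perforations}

Theorem~\ref{thm:shell} makes the threshold in \cite[Corollary~7.3]{Li} explicit and independent of the inner radius.

\begin{corollary}
Remove from $A^d_{r,R}$ finitely many disjoint closed cubes contained in it, of sides $s_i$. If
\[
\sum_is_i^{d-1}\le\frac{\gamma_d\,\omega_d}{\pi d^{3/2}}\,R^{d-1},
\]
then the remaining domain satisfies \eqref{eq:polya}.
\end{corollary}

\begin{proof}
As shown in the proof of \cite[Corollary~7.3]{Li}, a cube of side $s$ has at least
\[
L_{0,d}\bigl(s^d\Lambda^{d/2}-\pi d^{3/2}s^{d-1}\Lambda^{(d-1)/2}\bigr)
\]
eigenvalues not exceeding $\Lambda$. If the shell has no such eigenvalue, neither does the perforated domain. Otherwise, use Dirichlet bracketing and subtract these lower bounds from the bound of Theorem~\ref{thm:shell}.
\end{proof}

\subsection{Limits of the method}

The proof of Proposition~\ref{prop:step} needs the spaces $E_i$ to decrease. When a new transverse direction opens, the energy $\mathcal E$ can increase, and the transfer matrix need no longer be contractive. This is why \eqref{eq:domain} requires a cylindrical inner wall. It also explains why shells in dimensions $d\ge3$ needed a separate argument.

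A version of Theorem~\ref{thm:trace} for arbitrary families of transverse sections would give \eqref{eq:polya} for every domain of revolution. It would also give Berezin's inequality of order one half for every bounded open set. We have not been able to prove such a version.

\begin{thebibliography}{99}\small
\bibitem{AL} M.~Aizenman and E.~H.~Lieb, On semi-classical bounds for eigenvalues of Schr\"odinger operators, \emph{Phys. Lett. A} 66 (1978), 427--429.
\bibitem{Berezin} F.~A.~Berezin, Covariant and contravariant symbols of operators, \emph{Math. USSR-Izv.} 6 (1972), 1117--1151.
\bibitem{Calogero} F.~Calogero, Upper and lower limits for the number of bound states in a given central potential, \emph{Comm. Math. Phys.} 1 (1965), 80--88.
\bibitem{CH} R.~Camporesi and A.~Higuchi, Spectral functions and zeta functions in hyperbolic spaces, \emph{J. Math. Phys.} 35 (1994), 4217--4246.
\bibitem{DZ} G.~Dai and L.~Zhao, P\'olya's conjecture for hyperbolic balls and Berezin--Li--Yau type inequalities, arXiv:2611.13910.
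\bibitem{FLPSballs} N.~Filonov, M.~Levitin, I.~Polterovich and D.~A.~Sher, P\'olya's conjecture for Euclidean balls, \emph{Invent. Math.} 234 (2023), 129--169.
\bibitem{FLPSmagnetic} N.~Filonov, M.~Levitin, I.~Polterovich and D.~A.~Sher, Inequalities \`a la P\'olya for the Aharonov--Bohm eigenvalues of the disk, \emph{J. Spectr. Theory} 14 (2024).
\bibitem{FLPSannuli} N.~Filonov, M.~Levitin, I.~Polterovich and D.~A.~Sher, P\'olya's conjecture for Dirichlet eigenvalues of annuli, \emph{J. Lond. Math. Soc.} 113 (2026).
\bibitem{GGM} V.~Glaser, H.~Grosse and A.~Martin, Bounds on the number of eigenvalues of the Schr\"odinger operator, \emph{Comm. Math. Phys.} 59 (1978), 197--212.
\bibitem{GJWY} J.~Guo, T.~Jiang, Z.~Wang and X.~Yang, Bessel functions and Weyl's law for balls and spherical shells, preprint.
\bibitem{GMWZ} J.~Guo, C.~Miao, W.~Wang and G.~Zhan, Improvement of P\'olya's conjecture for balls and cylinders, \emph{Sci. China Math.}, to appear.
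\bibitem{HLT} D.~Hundertmark, E.~H.~Lieb and L.~E.~Thomas, A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator, \emph{Adv. Theor. Math. Phys.} 2 (1998), 719--731.
\bibitem{Laptev} A.~Laptev, Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces, \emph{J. Funct. Anal.} 151 (1997), 531--545.
\bibitem{LRS} A.~Laptev, L.~Read and L.~Schimmer, Calogero type bounds in two dimensions, arXiv:2111.13629.
\bibitem{LW} A.~Laptev and T.~Weidl, Sharp Lieb--Thirring inequalities in high dimensions, \emph{Acta Math.} 184 (2000), 87--111.
\bibitem{Li} Y.~Li, P\'olya's conjecture for Dirichlet eigenvalues of spherical shells and Aharonov--Bohm annuli, arXiv:2610.27707.
\bibitem{LT} E.~H.~Lieb and W.~E.~Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in \emph{Studies in Mathematical Physics}, Princeton Univ. Press, 1976, 269--303.
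\bibitem{Polya54} G.~P\'olya, \emph{Mathematics and Plausible Reasoning}, Princeton Univ. Press, 1954.
\bibitem{Polya61} G.~P\'olya, On the eigenvalues of vibrating membranes, \emph{Proc. London Math. Soc.} (3) 11 (1961), 419--433.
\bibitem{Taimanov} I.~A.~Taimanov, The Weierstrass representation of spheres in $\R^3$, the Willmore numbers, and soliton spheres, \emph{Proc. Steklov Inst. Math.} 225 (1999), 322--343.
\bibitem{TW} Q.~Tang and Z.~Wang, Strict Dirichlet P\'olya inequality for simply connected planar domains, arXiv:2610.13139.
\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, \emph{Soviet Phys. JETP} 34 (1972), 62--69.
\end{thebibliography}
\end{document}
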